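\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Long-lived dipolar vortex solitons with arbitrary topological charge in a radial lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bright vortex solitons with a large topological charge, $S$, are prone to splitting. For a
two-dimensional Bose-Einstein condensate (BEC) with repulsive dipole-dipole interactions (DDIs),
held in the radial lattice $V_0\cos(2r+\delta)$, simulations have produced robust vortex gap
solitons (GSs) up to $S=11$. We prove that one sufficiently deep lattice supports vortex GSs with
\emph{every} $S$, and that a distant trough of radius $a$ can host any charge up to a prescribed
multiple of $a$. No perturbation of these solitons grows at a rate exceeding
$\exp[-(2-\alpha)\sqrt{V_0}]$, where $\alpha>0$ is arbitrarily small. Neither this bound nor the
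required depth depends on $S$. A nonlinear estimate, also uniform in $S$, is derived too. On the
other hand, strict stability fails: at any depth, and for all but a discrete set of values of the
DDI cutoff, the vortex GSs bifurcating from linear modes (off the gap's midpoint) are weakly
unstable at small norm.
\end{abstract}

\maketitle

\section{Introduction}

Self-trapped rings carrying angular momentum occur in many models of nonlinear optics and
Bose-Einstein condensates (BECs). Their main weakness is the instability against azimuthal
perturbations, which usually worsens as the topological charge, $S$, increases \cite{review}.

Axisymmetric potentials offer a remedy. Higher-order vortices were stabilized by Bessel lattices
\cite{Bessel}, whereas a radially periodic lattice with contact repulsion left vortex gap solitons
(GSs) weakly unstable \cite{BMS}. Huang \textit{et al.} \cite{Huang} replaced the contact repulsion
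by dipole-dipole interactions (DDIs). Their simulations showed stable vortex GSs up to $S=11$,
located in the trough with number $1+[S/2]$, and led them to conclude that the families are
completely stable, with arbitrarily high charges within reach. Later, high-charge vortex rings were
obtained for quantum droplets in a radial lattice \cite{Liu}, and stability up to $S=12$ was reported
for competing nonlinearities in a single annular trap \cite{Dong1,Dong2}. These findings are
numerical, and each covers finitely many charges. We are not aware of a proof of the existence or
longevity of ring GSs with unbounded $S$ in a fixed radial lattice.

The obstacle is the spectrum of such a lattice. In two dimensions, eigenvalues with different
angular momenta densely fill the radial bandgaps \cite{HHHK}. A vortex GS is thus an energy saddle
with infinitely many negative directions, and the energy-momentum method \cite{GSS} does not apply.
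Even in one dimension, GSs feature slow oscillatory instabilities which are hard to detect
\cite{PSK,KZA}. Rigorous control over exponentially long times is known for one-dimensional
condensates in a finite set of deep wells \cite{BS}, where this obstacle is absent.

The aim of this work is to treat all values of $S$ analytically, in the model of Ref.~\cite{Huang}.
We construct exact vortex GSs with arbitrary charge in one deep lattice (Theorem~1), and show that
their instability growth rates are exponentially small, uniformly in $S$ (Theorem~2). The main tool
is a positive functional in which the single-particle Hamiltonian, taken in a rotating frame, is
replaced by its absolute value. We also show that the growth-rate bound cannot be replaced by zero
(Theorem~3).

Section II sets up the model and notation. The theorems are stated and proved in Sec.~III, and
Sec.~IV sums up the results and their limitations.

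\section{The model}

The scaled Gross-Pitaevskii equation for dipoles polarized normally to the plane is \cite{Huang}
\begin{equation}
i\Psi_t=-\tfrac12\nabla^2\Psi+V(r)\Psi+(R*|\Psi|^2)\Psi,\qquad
R(\mathbf r)=(\epsilon^2+r^2)^{-3/2},
\label{GPE}
\end{equation}
where $*$ is the convolution and $\epsilon>0$ is the cutoff. Adding a constant to the potential, we
write it as
\begin{equation}
V(r)=V_0[1+\cos(2r+\delta)]=\tfrac12\omega^2\sin^2(r-a),\qquad \omega=2\sqrt{V_0}.
\end{equation}
Here $\delta$ is arbitrary, and $a$ is the radius of the trough that holds the soliton. As $V$, $R$
and $\nabla R$ are bounded, Eq.~(\ref{GPE}) is globally well posed in the Sobolev space $H^1$, and
conserves the norm and energy. Below, $\|\cdot\|$ is the $L^2$ norm, and $\langle\cdot,\cdot\rangle$
is antilinear in its first argument.

The kernel has a positive Fourier transform,
\begin{equation}
R(\mathbf r)=\epsilon^{-1}\int_0^\infty e^{-\epsilon q}J_0(qr)\,q\,dq ,
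\label{Hankel}
\end{equation}
hence the form $D(n)=\langle n,R*n\rangle$ is positive. It obeys
\begin{equation}
\|R*n\|_\infty^2\le\epsilon^{-3}D(n),\qquad
D(fz)\le\|R*|f|^2\|_\infty\|z\|^2,\qquad
\|f\,(R*n)\|^2\le\|R*|f|^2\|_\infty D(n).
\label{Dineq}
\end{equation}
The first inequality is the Cauchy-Schwarz one in the Fourier space. The second follows from $R>0$
and $2|(fz)(\mathbf r)(fz)(\mathbf r')|\le|z(\mathbf r)f(\mathbf r')|^2+|z(\mathbf r')f(\mathbf r)|^2$.
The third is dual to the second.

On functions $f(r)e^{im\theta}/\sqrt{2\pi r}$, the operator $-\frac12\nabla^2+V$ acts as
\begin{equation}
h_m=-\frac12\frac{d^2}{dr^2}+\frac{m^2-1/4}{2r^2}+V(r)\ge0
\end{equation}
in $L^2(0,\infty)$. Its essential spectrum consists of the bands of the Mathieu operator
$H_0=-\frac12d^2/dr^2+V$ on the whole line. A vortex GS with charge $S\ge1$ and norm $N$ is a solution
$\Psi=e^{-i\mu t}\phi$, with $\mu$ in a bandgap, where
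\begin{equation}
\phi=\sqrt{\frac N{2\pi r}}\,u(r)e^{iS\theta},\qquad (h_S+W-\mu)u=0,\qquad W=R*|\phi|^2,
\label{stat}
\end{equation}
$u$ is real, and $\|u\|=1$. Negative charges are obtained by reflection. Setting
$\Psi=e^{-i\mu t}(\phi+\chi)$ and $A=-\frac12\nabla^2+V+W-\mu$, one arrives at
\begin{equation}
i\chi_t=A\chi+\Phi\,(\phi+\chi),\qquad \Phi=R*n,\qquad n=2\,\mathrm{Re}(\bar\phi\chi)+|\chi|^2 .
\label{pert}
\end{equation}
The \emph{linearized equation} is Eq.~(\ref{pert}) without the terms $\Phi\chi$ and $|\chi|^2$.

We use two standard facts about deep wells, $\omega\to\infty$ \cite{DLMF,HS}.
\begin{itemize}
\item[(F1)] The first band of $H_0$ is $[e_0,e_0+o(1)]$, with $e_0=\omega/2+O(1)$. The other bands lie
above $e_0+\omega/2$.
\item[(F2)] Let $H_J$ be $H_0$ on $J=\{|r-a|<3\pi/4\}$, with Dirichlet conditions. Its lowest
eigenvalue is $e_0+o(1)$, and the next one exceeds $e_0+\omega/2$. The normalized ground state, $g_J$,
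tends to zero in $H^1$ outside any fixed neighborhood of $r=a$.
\end{itemize}
We fix $\eta\in(0,1/5)$ and define the tunneling parameter
\begin{equation}
\tau=\omega\,e^{-(1-4\eta)\omega}.
\end{equation}
Further, $\zeta$ is a fixed smooth function of $r-a$, with $0\le\zeta\le1$, equal to $1$ at
$|r-a|\le\pi/2$ and to $0$ at $|r-a|\ge\pi/2+\eta$. In Secs.~III\,A and III\,B, $\omega$ is large, and
constants $C,c>0$ may depend on the parameters fixed in the theorems, but never on $S$, $a$ or $\omega$.

\section{Analytical results}

\subsection{Vortex gap solitons with arbitrary charge}

\begin{theorem}
Fix $\epsilon,v>0$ and $0<\Delta_1<\Delta_2$. There are $V_*$, $a_*$ and $M$ with the following
property. Let $V_0\ge V_*$, take any trough with $a\ge a_*$, and any integer $1\le S\le va$. Then, for
all $\Delta\in[\Delta_1,\Delta_2]$ outside a set of measure at most $a^{-1/2}$, there is an
exponentially localized vortex GS with
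\begin{equation}
\mu=e_0+\frac{S^2}{2a^2}+\Delta,\qquad N=\pi\epsilon^2a\Delta\,[1+o(1)].
\label{muN}
\end{equation}
It is trapped in the chosen trough, in the sense that
\begin{equation}
\mu\le e_0+M,\quad \|W\|_\infty\le M,\quad \int_{|r-a|\le\pi/2}u^2dr\ge\frac14,\quad
\big\|R*(1_{|r-a|>\pi/2}|\phi|^2)\big\|_\infty\le M\omega^8\tau^2 .
\label{ring}
\end{equation}
\end{theorem}

In this subsection, $o(1)$ refers to $\min(a,\omega)\to\infty$ and is uniform in all other variables.
The nonlinear shift $\Delta$ may be large, and it does not decrease with the growth of $S$. The choice
$v=2/\pi$ includes, for large $S$, the trough number $1+[S/2]$ observed in Ref.~\cite{Huang}, along with
all the troughs beyond it.

The difficulty is that the centrifugal term lifts levels of the inner troughs through $\mu$, with a
spacing that vanishes as $S\to\infty$. The excluded values of $\Delta$ correspond to these resonances.

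\subsubsection{Penetration into the barriers}

The first lemma is an estimate of the Agmon type \cite{Agmon} for a whole spectral subspace.

\begin{lemma}
Let $B=h_m+W-\lambda$, with any integer $m$, bounded $W\ge0$, and $\lambda\le\omega-1$. Let
$r_b\ge\pi$ be a maximum of $V$. If $f$ lies in the spectral subspace $B\le0$, then
$\|f\|_{L^2(|r-r_b|\le2\eta)}\le C\tau\|f\|$. If $Bf=0$, then also
$\|f'\|_{L^2(|r-r_b|\le\eta)}\le C\tau\|f\|$.
\end{lemma}

\textit{Proof.} Put $f_t=e^{tB}f$, so that $\|f_t\|\le\|f\|$ for $t\ge0$. For a real Lipschitz
function $\xi$ with compact support in $r>0$, integration by parts gives
\begin{equation}
\frac d{dt}\|\xi f_t\|^2=2\langle\xi f_t,B\xi f_t\rangle-\|\xi'f_t\|^2 .
\label{IMS}
\end{equation}
Let $x=r-r_b$. Take $\xi=e^\varphi-1$, with $\varphi=(1-\eta)\omega(\cos\eta-|\sin x|)$, at
$|x|\le\pi/2-\eta$, and $\xi=0$ elsewhere. On this interval, the total potential $Q$ of $B$ satisfies
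$2Q\ge\omega^2\cos^2x-2\omega$, while
\[
\xi'^2=\varphi'^2(\xi+1)^2\le(1-\eta)\omega^2\xi^2\cos^2x+(1+1/\eta)\omega^2 .
\]
Since $\cos x\ge\sin\eta$, we get $2Q\xi^2-\xi'^2\ge\xi^2-C\omega^2$. Therefore $y=\|\xi f_t\|^2$ obeys
$\dot y\ge y-C\omega^2\|f\|^2$. As $y$ stays bounded, $y(0)\le C\omega^2\|f\|^2$. At $|x|\le2\eta$ one
has $\varphi\ge(1-4\eta)\omega$, which proves the first claim.

If $Bf=0$, take in Eq.~(\ref{IMS}) a cutoff $\xi$ equal to $1$ at $|x|\le\eta$ and supported in
$|x|\le2\eta$, where $Q\ge0$. This gives $\|(\xi f)'\|\le\|\xi'f\|\le C\tau\|f\|$. \qed

\subsubsection{Localization in a single trough}

We retain the values of $\Delta$ for which $\mu$, given by Eq.~(\ref{muN}), satisfies
\begin{equation}
\mathrm{dist}(\mu,\mathrm{spec}\,h_S)\ge a^{-3/2}.
\label{nonres}
\end{equation}
To estimate the excluded set, count eigenvalues of $h_S$ in the window
$e_0+S^2/2a^2+[\Delta_1/2,\Delta_2+1]$. A Dirichlet condition at $r=a$ is a rank-one change of the
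resolvent, which alters the count by at most one. The inner operator is bounded below by $H_0$, as
$S\ge1$. By the min-max comparison with the periodic problem on $\lceil a/\pi\rceil$ periods, it has at
most $\lceil a/\pi\rceil$ eigenvalues below $e_0+\omega/2$. The outer operator arises, by the same
Dirichlet decoupling, from $H_0+1_{r>a}(S^2-1/4)/2r^2$, which has no spectrum in the window, by (F1).
It thus contributes at most one eigenvalue. The excluded measure is at most
$2a^{-3/2}(a/\pi+3)\le a^{-1/2}$.

Trial densities are taken from the set $\mathcal C$ of probability measures $p$ on $[0,\infty)$ with
$\int(s-a)^4dp(s)\le\omega^{-1/2}$. This set is convex and weakly compact. Define
\[
w_p(r)=\int\mathcal K(r,s)\,dp(s),\qquad
\mathcal K(r,s)=a\int_{-\pi}^{\pi}\frac{d\theta}{[\epsilon^2+(r-s)^2+4rs\sin^2(\theta/2)]^{3/2}} .
\]
If $dp=u^2dr$ and $N=2\pi a\rho$, then $W=\rho w_p$ in Eq.~(\ref{stat}). The part of any circle inside
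a disk of radius $t$ has length at most $2\pi t$. Hence
$(s/a)\mathcal K\le2\pi\int_{|r-s|}^\infty|R'(t)|\,t\,dt$, and
\begin{equation}
\mathcal K\le\frac{C}{1+(r-s)^2}\quad(s\ge a/2),\qquad\mathcal K\le Ca\quad(\text{all }s).
\label{K}
\end{equation}
It follows that, for $p\in\mathcal C$ and each fixed $c\in(0,1)$,
\begin{equation}
\sup_r\Big|w_p(r)-\frac2{\epsilon^2+(r-a)^2}\Big|=o(1),\qquad
w_p(r)\le Ca^{-2}\ \text{ at }\ |r-a|\ge ca/3 .
\label{w}
\end{equation}
Indeed, the region $|s-a|>ca/6$ has measure $O(a^{-4})$ and contributes $O(a^{-3})$ to $w_p$. Together
with Eq.~(\ref{K}), this gives the second bound. The region $|s-a|>\omega^{-1/10}$ has measure at most
$\omega^{-1/10}$, so it contributes $o(1)$. For the remaining $s$ and bounded $r-a$, the first bound
follows from the substitution $y=a\theta$ and dominated convergence. For large $|r-a|$, both terms are
small, by Eq.~(\ref{K}).

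Let $\rho_0=\epsilon^2\Delta/2$, and fix $c_0\in(0,1)$ with $(1+c_0)\epsilon^2<\epsilon^2+\pi^2/4$.

\begin{lemma}
Assume Eq.~(\ref{nonres}). Let $p\in\mathcal C$ and $|\rho/\rho_0-1|\le c_0$, and let $u$ be a real
normalized solution of $(h_S+\rho w_p-\mu)u=0$. Then $e^{r/\omega}u\in L^2$, $u=\pm g_J+o(1)$ in $L^2$,
$u^2dr\in\mathcal C$, and
\begin{equation}
\int_{|r-a|\ge\pi/2}(r-a)^4u^2dr\le C\omega^8\tau^2 .
\label{tail}
\end{equation}
\end{lemma}

\textit{Proof.} Put $U=(S^2-1/4)/2r^2+\rho w_p$. Let $b$ be a maximum of $V$ with
$ca\le a-b\le ca+\pi$, and let $\mathcal O=\{r\ge b,\ |r-a|\ge\pi/2\}$. If $c$ is small enough,
Eq.~(\ref{w}), the bound $S\le va$ and the choice of $c_0$ give $0\le U\le\mu-e_0-c_1$ in $\mathcal O$,
with a constant $c_1>0$. The spectrum of $\tilde H=H_0+U1_{\mathcal O}$ then lies in
$\mathrm{spec}\,H_0+[0,\mu-e_0-c_1]$. By (F1),
\begin{equation}
\|(\tilde H-\mu)F\|\ge\tfrac12c_1\|F\|\qquad\text{for all }F\in H^2(\mathbb R).
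\label{gap}
\end{equation}

\emph{Nonresonant troughs.} Let $\beta$ be a smooth cutoff supported in $\mathcal O$ and equal to $1$ at
distances $\ge\eta$ from its three boundary points. These points are maxima of $V$, so Lemma~1 gives
$\|(\tilde H-\mu)\beta u\|\le C\tau$. Following Combes and Thomas \cite{CT}, set $F=e^\varphi\beta u$,
where $\varphi$ is $\omega^{-1}\min(|r-a|,|r-b|,Z)$, smoothed on the unit scale. Then
$|\varphi'|,|\varphi''|\le C/\omega$, $\varphi\le C$ on the support of $\beta'$, and
\[
(\tilde H-\mu)F=e^\varphi(\tilde H-\mu)\beta u-\varphi'F'+\tfrac12(\varphi'^2-\varphi'')F .
\]
Let $X$ be the norm of the left-hand side. Equation~(\ref{gap}) gives $\|F\|\le CX$, and then
$\frac12\|F'\|^2\le X\|F\|+\mu\|F\|^2\le C\omega X^2$. Thus $X\le C\tau+C\omega^{-1/2}X$, so that
\begin{equation}
\|F\|\le C\tau,\qquad\|F'\|\le C\omega^{1/2}\tau ,
\label{F}
\end{equation}
uniformly in $Z$. Let $Z\to\infty$ and $b'=(a+b)/2$. At $r\ge b'$ we have $\varphi=|r-a|/\omega+O(1)$.
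This proves the exponential decay, and $\|(r-a)^2\beta u\|_{L^2(r\ge b')}\le C\omega^2\tau$.

\emph{Inner troughs.} Let $\beta_1$ be a cutoff equal to $1$ at $r\le b'$ and to $0$ at $r\ge b'+1$. On
its support, $\rho w_p\le Ca^{-2}\le\frac12a^{-3/2}$. Equations~(\ref{nonres}) and (\ref{F}) then give
\[
\tfrac12a^{-3/2}\|\beta_1u\|\le\|\beta_1'u'+\tfrac12\beta_1''u\|\le C\omega^{1/2}\tau\,e^{-ca/2\omega}.
\]
As $a^{7/2}e^{-ca/2\omega}\le C\omega^{7/2}$, we obtain $a^2\|\beta_1u\|\le C\omega^4\tau$. Lemma~1
covers the remaining zone, $\pi/2\le|r-a|\le\pi/2+\eta$. This proves Eq.~(\ref{tail}).

\emph{The chosen trough.} Since $U$ is bounded in $J$, $\|(H_J-e_0)\zeta u\|\le C$. By (F2), the
component of $\zeta u$ orthogonal to $g_J$ is $O(1/\omega)$, hence $u=\pm g_J+o(1)$. Lastly,
$\int Vu^2dr\le\mu\le\omega$, and $V\ge c\omega^2(r-a)^4$ at $|r-a|\le\pi/2$. With Eq.~(\ref{tail}), this
yields $\int(r-a)^4u^2dr\le C/\omega\le\omega^{-1/2}$. \qed

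\subsubsection{The self-consistent solution}

\textit{Proof of Theorem 1.} For $p\in\mathcal C$, consider the compact self-adjoint Birman-Schwinger
operator $T_p=w_p^{1/2}(\mu-h_S)^{-1}w_p^{1/2}$ (see Ref.~\cite{DH} for its use in gaps). Its
eigenvectors with eigenvalue $1/\rho$ are $w_p^{1/2}u$, where $(h_S+\rho w_p-\mu)u=0$.

Put $f=\zeta g_J$ and $g=(h_S+\rho_0w_p-\mu)f$. By (F2) and Eq.~(\ref{w}), $\|g\|=o(1)$. Both functions
are supported in $J$, where $w_p\ge c$. The vector $z=\rho_0w_p^{1/2}f-w_p^{-1/2}g$ satisfies
$T_pz=w_p^{1/2}f$. Therefore $(\rho_0T_p-1)z=w_p^{-1/2}g=o(1)$, while $\|z\|\ge c$. It follows that $T_p$
has an eigenvalue $1/\rho$ with $\rho=\rho_0[1+o(1)]$.

This eigenvalue is simple, and it is the only one with $|\rho/\rho_0-1|\le c_0$. Indeed, two orthogonal
eigenvectors would give $\int w_pu\tilde u\,dr=0$, whereas Lemma~2 makes both $u$ and $\tilde u$ close
to $\pm g_J$.

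The kernel $\mathcal K$ is bounded and Lipschitz in $s$, uniformly in $r$. Weak convergence of $p$ thus
implies uniform convergence of $w_p$ and norm convergence of $T_p$. Consequently, $p\mapsto u^2dr$ is a
continuous map, which sends $\mathcal C$ into itself by Lemma~2. The Schauder-Tychonoff theorem provides
a fixed point, i.e., a solution of Eq.~(\ref{stat}) with $N=2\pi a\rho$.

The first three bounds in Eq.~(\ref{ring}) follow from Eqs.~(\ref{muN}), (\ref{w}) and (\ref{tail}). The
last one follows from Eq.~(\ref{tail}), because Eq.~(\ref{K}) implies $\mathcal K\le C(s-a)^4$ at
$|s-a|\ge\pi/2$. \qed

\subsection{Stability over exponentially long times}

Let $L=-i\partial_\theta$, and let $\ell(k)$ be a real odd function of integer $k$, with finite support,
to be chosen in Eq.~(\ref{ell}). Define
\begin{equation}
\Lambda=\ell(L-S),\qquad B=A-\Lambda,\qquad
\mathcal F=\langle\chi,|B|\chi\rangle+\tfrac12D(n).
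\label{Lyap}
\end{equation}
Both terms of $\mathcal F$ are nonnegative. By Eq.~(\ref{Dineq}), $\mathcal F$ controls the disturbance
of the DDI field at every point: $\|\Phi\|_\infty^2\le2\epsilon^{-3}\mathcal F$.

\begin{theorem}
Fix $v$ and $M$, and let $V_0$ exceed a threshold which depends only on $v$, $M$ and $\eta$. Consider any
solution (\ref{stat}) satisfying Eq.~(\ref{ring}), with $a\ge3\pi/2$ and $1\le S\le va$, for instance
one given by Theorem~1. Set
\begin{equation}
\gamma=\exp\big[-(2-10\eta)\sqrt{V_0}\,\big].
\label{gamma}
\end{equation}
(i) Every $H^1$ solution of the linearized equation obeys
\[
\mathcal F(t)\le e^{2\gamma|t|}\mathcal F(0),\qquad
\|\chi(t)\|_{H^1}\le C\omega^2(1+|t|)e^{\gamma|t|}\|\chi(0)\|_{H^1}.
\]
In particular, no mode, whatever its azimuthal index, has a growth rate above $\gamma$.

(ii) Let $\chi$ solve the full equation (\ref{pert}), and let $\sigma=\|\chi(0)\|+\mathcal F(0)^{1/2}$.
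Then
\[
\mathcal F(t)^{1/2}\le4\sigma,\qquad\|\chi(t)\|\le C(1+|t|)\sigma\le C\sigma^{2/3},
\]
as long as $|t|\le1/\gamma$ and $1+|t|\le c(\omega\sigma)^{-1/3}$. Here
$\sigma\le C\omega\|\chi(0)\|_{H^1}$ if $\|\chi(0)\|\le1$.
\end{theorem}

For comparison, a direct Gronwall estimate of Eq.~(\ref{pert}) allows a growth rate of order
$\|W\|_\infty$, and controls the perturbation only for times $\sim\ln(1/\sigma)$.

\subsubsection{A general bound on the growth rate}

Write $B_-=(|B|-B)/2$, and let $\Gamma$ be the least constant such that
\begin{equation}
\|B_-^{1/2}[\phi\,(R*n)]\|\le\Gamma D(n)^{1/2}\qquad\text{for all }n .
\label{Gamma}
\end{equation}
It measures the overlap of the soliton with the negative-energy states. The next lemma holds for any
solution (\ref{stat}), at any depth.

\begin{lemma}
For the linearized equation, $|\dot{\mathcal F}|\le2\sqrt2\,\Gamma\mathcal F$. For the full equation,
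\[
|\dot{\mathcal F}|\le2\sqrt2\,\Gamma\mathcal F+C(\|B_-\|+\|\ell\|_\infty)\,\mathcal F^{1/2}\|\chi\|^2 .
\]
In both cases, $|d\|\chi\|/dt|\le(2\|W\|_\infty\mathcal F)^{1/2}$.
\end{lemma}

\textit{Proof.} Since $A\phi=0$, the quantity $\mathcal E=\langle\chi,A\chi\rangle+\frac12D(n)$ differs
by a constant from the energy of $\Psi$ minus $\mu\|\Psi\|^2$, so it is conserved. Its quadratic part is
conserved by the linearized equation. Further, $\mathcal F=\mathcal E+\langle\chi,P\chi\rangle$, where
$P=2B_--\Lambda$ is bounded and commutes with $A$. Therefore
\begin{equation}
\dot{\mathcal F}=4\,\mathrm{Im}\langle B_-\chi,\Phi\phi\rangle
-2\,\mathrm{Im}\langle\Lambda\chi,\Phi\phi\rangle+2\,\mathrm{Im}\langle P\chi,\Phi\chi\rangle ,
\end{equation}
the last term being absent in the linearized case.

The first term is bounded by $4\Gamma\|B_-^{1/2}\chi\|D(n)^{1/2}\le2\sqrt2\,\Gamma\mathcal F$.

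In the second term, $\bar\phi\Lambda\chi=\ell(L)(\bar\phi\chi)$. As $\ell$ is odd and $\Phi$ is real,
$\ell(L)\Phi=i\tilde\Phi$ with real $\tilde\Phi$. Thus
$2\,\mathrm{Im}\langle\Lambda\chi,\Phi\phi\rangle=\int2\,\mathrm{Re}(\bar\phi\chi)\,\tilde\Phi\,d\mathbf r$.
The operator $\ell(L)$ commutes with the convolution, so
$i\int n\tilde\Phi\,d\mathbf r=\langle n,\ell(L)(R*n)\rangle$ is real, and hence zero. The second term
therefore vanishes in the linearized case, and equals $\int\tilde\Phi|\chi|^2d\mathbf r$ otherwise.

By Eq.~(\ref{Dineq}), $\|\Phi\|_\infty\le C\mathcal F^{1/2}$ and
$\|\tilde\Phi\|_\infty\le C\|\ell\|_\infty\mathcal F^{1/2}$, which bounds both nonlinear terms. Finally,
$d\|\chi\|^2/dt=2\,\mathrm{Im}\langle\chi,\Phi\phi\rangle$, and $\|\Phi\phi\|^2\le\|W\|_\infty D(n)$. \qed

\subsubsection{The rotating frame and the overlap with negative-energy states}

On an infinitely thin ring, the vorticity can be removed by passing to a rotating frame \cite{Bloch}. We
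now show that, in a trough of finite width, this still removes the negative energies, up to $O(\tau^2)$.

In the sector with angular momentum $S+k$, $B$ acts as $B_k=h_{S+k}+W-\mu-\ell(k)$. Let
$\lambda_1<\lambda_2$ be the lowest Dirichlet eigenvalues of $B_0$ on $J$, and let $g$ be the normalized
ground state. Choose
\begin{equation}
\Omega=S\int_J\frac{g^2}{r^2}\,dr,\qquad
\ell(k)=\Omega k\ \ (|k|<2S),\qquad\ell(k)=0\ \ (|k|\ge2S).
\label{ell}
\end{equation}
In $J$ one has $a/2\le r\le3a/2$, hence $\|\ell\|_\infty\le8v^2$ for all $S$. Thus
$\mu+\ell(k)\le\omega-1$, so Lemma~1 applies to every $B_k$, and $\|B_-\|\le\omega$.

\begin{lemma}
For all $k$ and all $f\in H_0^1(J)$, $\langle f,B_kf\rangle\ge-C\tau^2\|f\|^2$.
\end{lemma}

\textit{Proof.} The potential $(S^2-1/4)/2r^2+W$ is positive and bounded in $J$. By (F2),
$\lambda_1\ge-C$ and $\lambda_2-\lambda_1\ge\omega/4$. The function $f_0=\zeta u$ has $\|f_0\|\ge1/2$. By
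Lemma~1, $\|B_0f_0\|\le C\tau$, and by Eq.~(\ref{IMS}), $\langle f_0,B_0f_0\rangle=\frac12\|\zeta'u\|^2\ge0$.
As no eigenvalue lies between $\lambda_1$ and $\lambda_2$ (Temple's argument),
\[
0\le\langle(B_0-\lambda_1)f_0,(B_0-\lambda_2)f_0\rangle\le C\tau^2+\lambda_1\lambda_2\|f_0\|^2 .
\]
Hence $\lambda_1\ge-C\tau^2$, and it remains to show that $B_k\ge\lambda_1$ on $J$.

For $|k|\ge2S$ this is clear, as $B_k-B_0=(2Sk+k^2)/2r^2\ge0$. For $|k|<2S$,
\[
B_k=B_0+\frac{k^2}{2r^2}+k\,d(r),\qquad d(r)=\frac S{r^2}-\Omega .
\]
Here $|d|\le Ca^{-2}$ in $J$, and $\langle g,dg\rangle=0$ by the choice of $\Omega$. If $f_\perp$ is the
component of $f$ orthogonal to $g$, it follows that
$|\langle f,df\rangle|\le2\|d\|_\infty\|f\|\|f_\perp\|$. Therefore
\[
\langle f,(B_k-\lambda_1)f\rangle
\ge\frac\omega4\|f_\perp\|^2+\frac{2k^2}{9a^2}\|f\|^2-2|k|\,\|d\|_\infty\|f\|\|f_\perp\|
\ge k^2\Big(\frac2{9a^2}-\frac C{\omega a^4}\Big)\|f\|^2\ge0 .
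\]
\qed

\begin{lemma}
$\|\zeta B_-^{1/2}\|\le C\tau$, and $\Gamma\le C\omega^5\tau$.
\end{lemma}

\textit{Proof.} In the sector $S+k$, take any $z$ and put $f_t=e^{tB_k}(B_k)_-^{1/2}z$. By the spectral
theorem, $f_t\to0$ as $t\to\infty$, and $\int_0^\infty\|f_t\|^2dt\le\frac12\|z\|^2$. Use Eq.~(\ref{IMS})
with $\xi=\zeta$. Lemma~4 bounds the first term on its right-hand side, and Lemma~1 the second, so that
\[
\frac d{dt}\|\zeta f_t\|^2\ge-C\tau^2\|f_t\|^2 .
\]
Integration over $t>0$ gives $\|\zeta(B_k)_-^{1/2}z\|\le C\tau\|z\|$, uniformly in $k$. This is the first
claim. Next, by Eqs.~(\ref{Dineq}) and (\ref{ring}),
\[
\|B_-^{1/2}(\phi\Phi)\|\le\|B_-^{1/2}\zeta\|\,\|\phi\Phi\|+\omega^{1/2}\|(1-\zeta)\phi\Phi\|
\le C(\tau+\omega^{9/2}\tau)D(n)^{1/2}.
\]
\qed

\textit{Proof of Theorem 2.} For large $\omega$, Lemma~5 gives
$\sqrt2\,\Gamma\le e^{-(1-5\eta)\omega}=\gamma$. Also,
\[
\tfrac12\|\nabla\chi\|^2-\omega\|\chi\|^2\le\langle\chi,|B|\chi\rangle\le C\omega^2\|\chi\|_{H^1}^2 ,
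\]
and $D(n)^{1/2}\le C\|\chi\|+C\|\chi\|^2$, the last term being absent in the linearized case. Combined
with Lemma~3, these bounds prove (i) and the estimate of $\sigma$.

For (ii), let $t>0$ (negative times are treated in the same way), and suppose that
$\mathcal F^{1/2}\le4\sigma$ on $[0,t]$. Lemma~3 gives $\|\chi(s)\|\le C(1+s)\sigma$ there, and then
\[
\mathcal F(t)^{1/2}\le e^{\gamma t}\big[\sigma+C\omega\sigma^2(1+t)^3\big].
\]
In the stated time interval, with $c$ small enough, the right-hand side is less than $3\sigma$. By
continuity, the supposition holds throughout that interval. \qed

\subsection{Weak instability at small norm}

Here the depth $V_0>0$ is arbitrary, and constants may depend on all parameters except $N$. Let $\mu_0$ be
an eigenvalue of $h_S$ in a finite bandgap, with a real normalized eigenfunction $u_0$. It is simple and
isolated. The implicit-function theorem therefore gives solutions $(u_N,\mu_N)$ of Eq.~(\ref{stat}) for
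small $N$, which tend to $(u_0,\mu_0)$. They decay exponentially, uniformly in $N$ \cite{CT}. Thus
$e^{cr}u_N\to e^{cr}u_0$ in $L^2$ for some $c>0$, and $W\le CN(1+r)^{-3}$.

\begin{theorem}
Suppose that $\mu_0$ is not the midpoint of its gap. Then, for all $\epsilon$ outside a set with no
accumulation point in $(0,\infty)$, there is $\gamma_0>0$ such that these GSs have, at all small $N>0$, an
eigenmode growing at the rate $\gamma_0N^2+o(N^2)$. Such eigenvalues $\mu_0$ exist for every sufficiently
large $S$.
\end{theorem}

The mechanism is the known resonance of a discrete mode with a continuum of the opposite Krein signature
\cite{Grillakis,CPV}, in which a nonzero coupling is usually an assumption. We show that the radial
lattice always supplies such a resonance, and that the DDI kernel makes the coupling nonzero.

\textit{Proof.} \emph{The resonance.} Any open interval in a finite gap contains an eigenvalue of $h_m$
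for all large $m$ (cf.\ Ref.~\cite{HHHK}). To see this, take $E$ in the interval and $E_1$ in the first
band. Cut off a Bloch wave of energy $E_1$ smoothly to $|r-r_0|\le\sqrt{r_0}$, where
$m^2/2r_0^2=E-E_1$. The resulting function obeys $\|(h_m-E)f\|\le Cm^{-1/2}\|f\|$, and the spectrum in the
gap is discrete. This proves, in particular, the last claim of the theorem.

Since $\mu_0$ is not the midpoint, the mirror image of the gap about $\mu_0$ overlaps a band. We may
therefore fix $k\ge1$ and a gap eigenvalue $E$ of $h_{S+k}$ such that $E'=2\mu_0-E$ is interior to a
band. Put $A_m=h_m+W-\mu_N$. Then $A_{S+k}$ has a simple eigenvalue $\nu_N\to\nu_0=E-\mu_0$, with a real
normalized eigenfunction $\psi_N\to\psi_0$.

\emph{The eigenvalue problem.} Substitute
$\sqrt{2\pi r}\,\chi=f_+e^{i(S+k)\theta-i\nu t}+\bar f_-e^{i(S-k)\theta+i\bar\nu t}$ in the linearized
equation. The result is
\begin{equation}
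(A_{S\pm k}\mp\nu)f_\pm=-NK(f_++f_-).
\label{BdG}
\end{equation}
Here $K$ has the real symmetric kernel $u_N(r)R_k(r,s)u_N(s)$. By Eq.~(\ref{Hankel}) and the addition
theorem for $J_0$,
\begin{equation}
R_k(r,s)=\epsilon^{-1}\int_0^\infty e^{-\epsilon q}J_k(qr)J_k(qs)\,q\,dq .
\label{Rk}
\end{equation}
With $X_\pm=\{f:e^{\pm cr}f\in L^2\}$, the operator $K:X_-\to X_+$ is bounded, and converges in norm to a
limit $K_0$ as $N\to0$. For $\mathrm{Im}\,\nu>0$, write
\[
(A_{S+k}-\nu)^{-1}+(A_{S-k}+\nu)^{-1}=\frac{\psi_N\langle\psi_N,\cdot\rangle}{\nu_N-\nu}+G(\nu).
\]

The operator $G:X_+\to X_-$ extends continuously, in $\nu$ and small $N\ge0$, to a small closed half-disk
$\mathcal D=\{|\nu-\nu_0|\le c',\ \mathrm{Im}\,\nu\ge0\}$. Indeed, the contribution of $A_{S+k}$ is
analytic near $\nu_0$, and self-adjoint at real $\nu$. The kernel of the other resolvent is
$2y(r_<)j(r_>)/(y'j-yj')$, where $y$ is the solution regular at the origin, and $j$ is asymptotic to the
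Bloch solution that decays at $\mathrm{Im}\,\nu>0$. The deviation of the potential from $V$ is
$O(r^{-2})$, hence integrable at infinity. The Volterra equation for $j$ thus makes it bounded at
infinity and continuous in $(\nu,N)$ up to the real axis \cite{BES}, while $|y|\le Ce^{cr/2}$ for small
$c'$. At real $\nu$, $y$ is real, while $j$ and $\bar j$ are independent, so the Wronskian does not
vanish. Dominated convergence of the weighted kernel gives the claimed continuity.

At $N=0$ and $\nu=\nu_0$, the imaginary part of this kernel is nonzero and, in each variable, is a regular
solution of $h_{S-k}y=E'y$. It therefore equals $-c_2y(r)y(s)$ with $c_2\ne0$. Moreover, $c_2>0$, because
$\mathrm{Im}(A_{S-k}+\nu)^{-1}\le0$ at $\mathrm{Im}\,\nu>0$. Thus
\begin{equation}
\gamma_0\equiv-\mathrm{Im}\langle K_0\psi_0,G(\nu_0)K_0\psi_0\rangle\big|_{N=0}
=c_2\langle y,K_0\psi_0\rangle^2 .
\end{equation}

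\emph{The coupling is nonzero.} The functions $u_0$, $\psi_0$ and $y$ do not depend on $\epsilon$. By
Eq.~(\ref{Rk}),
\[
\epsilon\langle y,K_0\psi_0\rangle=\int_0^\infty e^{-\epsilon q}I_1(q)I_2(q)\,q\,dq,\qquad
I_1=\int_0^\infty J_k(qr)u_0y\,dr,\quad I_2=\int_0^\infty J_k(qr)u_0\psi_0\,dr .
\]
The products $u_0y$ and $u_0\psi_0$ decay exponentially and have isolated zeros. Their Hankel transforms
$I_1$ and $I_2$ are therefore bounded, real-analytic and not identically zero, and the same is true of
$I_1I_2$. By uniqueness of the Laplace transform, the integral is a nonzero analytic function of
$\epsilon>0$. Hence $\gamma_0>0$ outside a set with no accumulation point in $(0,\infty)$.

\emph{The unstable mode.} Put $z=[1+NKG(\nu)]^{-1}K\psi_N$, and consider the continuous map
\[
\nu\mapsto\nu_N+N\langle\psi_N,z\rangle
=\nu_N+N\langle\psi_N,K\psi_N\rangle-N^2\langle K\psi_N,G(\nu)K\psi_N\rangle+O(N^3).
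\]
The first two terms on the right are real. For small $c'$ and $N$, the imaginary part is at least
$\gamma_0N^2/2$, and the map sends $\mathcal D$ into itself. Brouwer's theorem gives a fixed point. It
tends to $\nu_0$ as $N\to0$, so $\mathrm{Im}\,\nu=\gamma_0N^2+o(N^2)$. At this $\nu$, the
square-integrable functions $f_\pm=-N(A_{S\pm k}\mp\nu)^{-1}z$ satisfy
$K(f_++f_-)=K\psi_N-NKGz=z\ne0$. They solve Eq.~(\ref{BdG}). \qed

\medskip
Theorems~2 and 3 have solitons in common. Fix $S\ge1$ and $a\ge3\pi/2$, and let $\omega$ be large. The
trial function $\zeta g_J$ shows that $h_S$ has an eigenvalue $\mu_0=e_0+(S^2-1/4)/2a^2+o(1)$, in the lower
half of the first gap. By Lemma~1, the inner and outer parts of $(1-\zeta)u_0$ each satisfy
$\|(h_S-\mu_0)f\|=O(\tau)$. For the inner part,
$\langle f,h_Sf\rangle\ge[e_0+(S^2-1/4)/2(a-\pi/2)^2]\|f\|^2$. The outer part obeys a bound of the form
(\ref{gap}), as the centrifugal term is smaller there than at $r=a$. Both parts are thus $O(\tau)$, and
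Eq.~(\ref{ring}) holds at small $N$. Consequently, $\gamma$ cannot be replaced by zero in Theorem~2(i).

\section{Conclusion}

We have proved that a dipolar BEC in one deep radial lattice supports ring-shaped GSs with every
topological charge, and that perturbations of these solitons grow, at most, at the exponentially small
rate (\ref{gamma}), which does not depend on $S$. In the frame rotating with the ring, the
negative-energy states reside in other troughs, and the soliton is coupled to them only by tunneling. In a
deep lattice, the charge does not select a unique trough: all sufficiently distant ones are available.

The complete stability inferred from the simulations in Ref.~\cite{Huang} should be understood as a
finite-time property. At any depth, including the values $V_0=1$ and $2$ used there, the families covered
by Theorem~3 are unstable at small norm. This does not conflict with the simulations, as the growth may be
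far too slow to be seen in them.

The results have limitations. The thresholds $V_*$ and $a_*$ were not evaluated, so Theorems~1 and 2 are
not claimed for $V_0=1$ or $2$. The nonlinear estimate reaches the full time $1/\gamma$ only for
exponentially small initial perturbations. We do not claim that the exponent in Eq.~(\ref{gamma}) is
optimal, nor that the finite-norm solitons of Theorem~1 are actually unstable.

A natural next problem is the longevity of concentric rings with different charges. Their density is not
axisymmetric, so the functional (\ref{Lyap}) would have to be adapted to treat them.

\end{document}
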